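# Exact Griffiths singularity of the contact process with long-range correlated disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time decay of the density $\rho(t)$ in a contact process whose rates are functions of a Gaussian field with correlations $r^{-\gamma}$, $\gamma<d$. Optimal fluctuation arguments have predicted $\ln\rho\sim-(\ln t)^{\gamma/d}$. For symmetric infection rates, we prove in every dimension $d$ that $\ln\rho/(\ln t)^{\gamma/d}$ converges, and we identify the limit as the solution of a variational problem for the rare region profile. The result holds for any disorder strength, wherever the radius of the infected cluster has finite moments. The main step is to show, by folding extinction histories in time, that the logarithm of a rare region's lifetime is additive over its parts. Adding the usual activated scaling hypothesis, we also obtain the critical behavior of the amplitude, including the regime in which the correlations are relevant in the Griffiths phase but irrelevant at criticality.

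## I. Introduction

A disordered system contains arbitrarily large regions that are locally on the other side of its phase transition. These rare regions relax slowly and produce Griffiths singularities [1]. In the contact process with uncorrelated disorder, they cause a power-law decay of the density on the inactive side of the transition [2], and the critical point is of infinite-randomness type [3].

Correlations that fall off as $r^{-\gamma}$ can change the critical behavior [4,5]. Ibrahim, Barghathi, and Vojta [6] argued that for $\gamma<d$ they also change the form of the Griffiths singularity, to

$$\rho(t)\sim\exp\left[-A(\ln t)^{\gamma/d}\right]. \tag{1}$$

They supported this law by simulations in one dimension. Their derivation describes a rare region by its size and mean infection rate, and it takes the lifetime from clean finite-size scaling. It therefore gives $A$ only up to an unknown factor, for weak disorder and outside the critical region. For binary disorder, it counts regions made entirely of strong sites. If the binary variables come from a Gaussian field, however, such a region of size $L$ has probability $\exp(-cL^\gamma\ln L)$ [7], which is too small to yield (1). Finally, Ref. [6] left open the range $2/\nu_\perp<\gamma<d$, where $\nu_\perp$ is the correlation length exponent for uncorrelated disorder.

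To our knowledge, (1) has not been proved, and $A$ has not been determined. Rigorous work on random environments has focused on survival and extinction [8,9]. The exponential growth rate of the lifetime with volume is known to exist for clean supercritical boxes [10]. Schapira and Valesin [11] extended this to several random graphs, provided that the infection rate exceeds the critical value of the chain. This excludes the locally subcritical bonds responsible for a Griffiths phase. For static observables, large deviations of strongly correlated fields are better understood. Closest to our work are the variational formulas of Bolthausen and Deuschel [12] and Sznitman [13], and the capacity asymptotics of Muirhead and Severo [14] for percolation. The lifetime differs from the observables of Refs. [12,13] because it is not given as a sum of local terms.

Here we prove (1) and find $A$ exactly. Section II introduces the model. Section III states and proves the result. Section IV treats the approach to criticality; it is the only part that uses scaling assumptions. We conclude in Sec. V.

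## II. Contact process with correlated disorder

Let $v_x$, $x\in\mathbb Z^d$, be a centered stationary Gaussian field with

$$G(x)=[v_0v_x]_{\rm dis}=|x|^{-\gamma}\,(1+o(1)),\qquad 0<\gamma<d, \tag{2}$$

at large distances. The local control parameter is $u_x=h+v_x$, where $h$ tunes the transition. An infected site $x$ heals at rate $\mu(u_x)$ and infects a neighbor $y$ at rate $\lambda(u_x,u_y)$. We assume the following.

- The function $\mu$ is nonincreasing, $\lambda$ is symmetric and nondecreasing, and both lie between positive constants.
- The clean process with $u\equiv u_-$ is strictly subcritical for some $u_-$, and that with $u\equiv u_+$ is supercritical for some $u_+$.

This covers random healing rates and random bonds, including binary disorder obtained by thresholding $v$. We write $P$ for probabilities of the dynamics in a fixed sample and ${\rm Prob}$ for those of the disorder. The cube of radius $r$ around $x$ is $B_r(x)$, with $B_r=B_r(0)$. Positive constants $c,C$ may change from line to line but never depend on the sample.

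We use the graphical representation [15]. Healing marks and infection arrows form independent Poisson processes. A *path* runs forward in time, may follow arrows, and avoids healing marks. A set $\Lambda$ is *crossed* in a time window if a path inside $\Lambda$ lasts for the whole window. We need four standard facts.

1. The existence of paths becomes more likely as $u$ increases.
2. Two events that are both favored, or both disfavored, by adding arrows and removing marks are positively correlated (Harris inequality).
3. Reversing time and all arrows preserves the distribution (self-duality).
4. In $d=1$, two paths cannot exchange their order without meeting.

By self-duality, the averaged density $\rho(t)$, starting from a full lattice, equals the averaged survival probability $P_s(t)$ of a single seed.

Let $q_x(r)$ be the probability that a seed at $x$ ever infects the boundary of $B_r(x)$. We define the inactive Griffiths phase as the range $h<h_*$, where

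$$h_*=\sup\{h:\ [q_0(r)]_{\rm dis}\text{ decays faster than every power of }r\}. \tag{3}$$

In this range all moments of the cluster radius are finite, and $\rho(\infty)=0$. We show in Sec. III F that $h_*$ is finite. We expect it to equal the survival threshold $h_c$, but Sec. III neither proves nor uses this.

## III. Theory

### A. Overview

Let $Z_\Lambda(t)$ be the probability that the finite set $\Lambda$ is not crossed in $[0,t]$. This is the probability that the isolated region, initially full, has died by time $t$. Put $S_\Lambda(t)=-\ln Z_\Lambda(t)$. For cubes $Q$, define

$$f_T(h)=\lim_{|Q|\to\infty}\frac{[S_Q(T)]_{\rm dis}}{|Q|},\qquad f(h)=\lim_{T\to\infty}f_T(h). \tag{4}$$

We will see that a *typical* disordered cube has lifetime $\exp[f(h)|Q|+o(|Q|)]$.

A rare region is described by a profile $\varphi(y)$, the local excess of $h$ in rescaled coordinates. Let $K(y)=|y|^{-\gamma}$, whose Fourier transform is $\tilde K(k)\propto|k|^{\gamma-d}$. The energy of the profile is

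$$E(\varphi)=\int\frac{d^dk}{(2\pi)^d}\frac{|\tilde\varphi(k)|^2}{\tilde K(k)}. \tag{5}$$

Profiles are taken to be continuous functions that vanish at infinity and belong to the homogeneous Sobolev space defined by (5). For $\varphi=K*\sigma$, the energy equals $I(\sigma)=\iint\sigma(y)K(y-y')\sigma(y')\,d^dy\,d^dy'$.

Our main result is the following. *For all $d\ge1$, $0<\gamma<d$, and $h<h_*$,*

$$\lim_{t\to\infty}\frac{\ln\rho(t)}{(\ln t)^{\gamma/d}}=-A(h), \tag{6}$$

*where*

$$A(h)=\inf\left\{\tfrac12E(\varphi):\ \int f\big(h+\varphi(y)\big)\,d^dy\ge1\right\} \tag{7}$$

*is positive and finite.*

The reason is simple. A profile stretched to the length $L=(\ln t)^{1/d}$ occurs with probability about $\exp(-L^\gamma E/2)$. It lives for a time of about $\exp(L^d\int f)$, which must exceed $t$. We now justify both estimates and show that no other fluctuation does better.

### B. Rare region lifetime

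*Fixed times.* Any set $X$ can be emptied in unit time, with probability at least $e^{-C|X|}$, by giving each of its sites a healing mark and no incoming or outgoing arrow. Hence $0\le S_\Lambda(t)\le C|\Lambda|$ for $t\ge1$.

Call a cube $Q$ of side $m$ *cleared* if it is not crossed in $[0,T]$ and no arrow enters it during that time. A cleared cube is empty at time $T$, whatever happens outside. Disjoint cubes are cleared independently, each with probability at least $e^{-\bar S_Q}$, where $\bar S_Q=S_Q(T)+CTm^{d-1}$. If cubes $Q_j$ tile $\Lambda$, then

$$\sum_jS_{Q_j}(T)\le S_\Lambda(T)\le\sum_j\bar S_{Q_j}. \tag{8}$$

The left inequality holds for any disjoint subsets of $\Lambda$.

The field $v$ is mixing because $G\to0$. Apply the ergodic theorem to (8) and let $m\to\infty$. This shows that $S_Q(T)/|Q|$ converges in mean to a constant $f_T$. As $f_T$ decreases with $T$, the limit $f$ exists. It is bounded and nondecreasing in $h$.

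By the Harris inequality, $Z_Q(T)$ is at least the product of the probabilities that the individual sites are healthy at time $T$. Each of these exceeds a positive constant for $T\geq1$. Thus $f_T\le C\rho(T)$, and

$$f(h)\le C\rho(\infty),\qquad\text{so that } f(h)=0\text{ for }h<h_*. \tag{9}$$

The rate $f$ measures the cost of dying quickly. A region might find a cheaper way to die slowly, for example one part after another. We exclude this by proving

$$\frac{S_Q(W)}{|Q|}\to f(h)\ \text{ in mean, whenever } W\to\infty \text{ and } \ln W=o(|Q|). \tag{10}$$

Since $S_Q(W)\le S_Q(T)$ for $W\ge T$, it suffices to show $\liminf\,[S_Q(W)]_{\rm dis}/|Q|\ge f$.

*Near misses.* Let $\mathcal D$ be the event that no path in $\Lambda$ joins a given initial set at time $0$ to a given final set at time $t$. Take $n$ disjoint space-time blocks $Q_i\times(s_i,s_i+1)$ in $\Lambda\times[0,t]$. Here the $s_i$ are integers, and the $Q_i$ are boxes with sides at most $2r$, $r\ge2$. Choose $x_i,y_i\in Q_i$.

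Let $N_i$ be the event that $(x_i,s_i)$ is reached from the initial set and $(y_i,s_i+1)$ leads to the final set. On $\mathcal D$, this is a near miss. We claim

$$\sum_{i=1}^nP(N_i|\mathcal D)\le e^{Cr\ln r}\sqrt{n\ln[1/P(\mathcal D)]}. \tag{11}$$

Let $F_i$ be the event that a path inside block $i$ joins $(x_i,s_i)$ to $(y_i,s_i+1)$. The $F_i$ are independent. Prescribing at most $2dr$ successive arrows and forbidding marks along them gives $P(F_i)\ge p=e^{-Cr\ln r}$.

Condition on everything outside the time slab $(s_i,s_i+1)$. This decides $N_i$. If $N_i$ occurs, then $F_i$ excludes $\mathcal D$. Otherwise, $F_i$ and $\mathcal D$ are negatively correlated by the Harris inequality. Therefore

$$P(F_i|\mathcal D)\le P(F_i)\,[1-P(N_i|\mathcal D)].$$

With $\Delta=\sum_i[P(F_i)-1_{F_i}]$, this gives $p\sum_iP(N_i|\mathcal D)\le\langle\Delta\rangle_{\mathcal D}$, the mean of $\Delta$ given $\mathcal D$. Hoeffding's bound $\langle e^{z\Delta}\rangle\le e^{nz^2/8}$ and Jensen's inequality yield

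$$z\langle\Delta\rangle_{\mathcal D}\le nz^2/8+\ln[1/P(\mathcal D)].$$

Optimizing over $z>0$ proves (11).

*Folding in $d\ge2$.* Let $\Lambda$ be a cube, $t$ a large integer, and $r=\lceil(\ln t)^{2/3}\rceil$. Divide $\Lambda$ into $n_c\le1+|\Lambda|/r^d$ cells with sides at most $2r$. Let $\mathcal D$ be the event that $\Lambda$ is not crossed in $[0,t]$. Let $\xi_s$ be the set of sites reached at time $s$ from time $0$, and $\hat\xi_s$ the set of sites at time $s$ that lead to time $t$.

Apply (11) to all cells and all integers $s\in[t/3,\,2t/3-1]$, separately for each of the at most $(2r)^{2d}$ pairs of positions within a cell. Here $n\le|\Lambda|t$ and $\ln[1/P(\mathcal D)]\le C|\Lambda|$. For some $s$, the cells that meet both $\xi_s$ and $\hat\xi_{s+1}$ therefore have conditional mean volume at most $e^{Cr\ln r}|\Lambda|t^{-1/2}$. Since $e^{Cr\ln r}=t^{o(1)}$, their volume is below $|\Lambda|t^{-1/3}$ with conditional probability at least $1/2$.

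Every other cell is missed by $\xi_s$ or by $\hat\xi_{s+1}$. Without the conditioning, these two sets are independent. Self-duality then gives

$$\tfrac12Z_\Lambda(t)\le\sum_{X,Y}P(\xi_s\cap X=\emptyset)\,P(\xi_{t-s-1}\cap Y=\emptyset). \tag{12}$$

The sum runs over at most $3^{n_c}$ pairs of disjoint unions of cells that together cover all but $|\Lambda|t^{-1/3}$ sites.

Both times in (12) are at most $2t/3$. Raising them to $2t/3$ increases both factors, because the process starts from the full state. By the Harris inequality, each term is thus at most $P(\xi_{2t/3}\cap(X\cup Y)=\emptyset)$. This step folds the late part of the extinction history onto the early part. Emptying the uncovered sites takes one more time unit and costs a factor $\exp(-C|\Lambda|t^{-1/3})$. Since $r^d\ge(\ln t)^{4/3}$, we obtain

$$S_\Lambda(t)\ge S_\Lambda(\lfloor3t/4\rfloor)-C|\Lambda|(\ln t)^{-4/3}-C. \tag{13}$$

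Iterate from $\lceil W\rceil$ until the time drops below $T$. The times decrease geometrically, so the errors proportional to $|\Lambda|$ are summable. For all $W\ge T\ge C$,

$$S_\Lambda(W)\ge S_\Lambda(T)-C|\Lambda|(\ln T)^{-1/3}-C\ln W. \tag{14}$$

This holds in every sample, and it proves (10) for $d\ge2$.

*Folding in $d=1$.* Here the errors would not be summable, so we use planarity. The argument resembles Kesten's reflection of cutsets [16], but the reflection acts on time.

Let $J=\{1,\dots,n\}$ and let $W\ge2$ be an integer. For integers $0\le a,b<W$, define two parts of the boundary of $J\times[0,W]$:

- The lower part consists of the bottom, $\{1\}\times[0,a]$, and $\{n\}\times[0,b]$.
- The upper part consists of the top, $\{1\}\times[a+1,W]$, and $\{n\}\times[b+1,W]$.

A *cut pinned at $(a,b)$* is the event that no path joins the lower part to the upper part.

Suppose $J$ is not crossed. Let $a$ and $b$ be the integer parts of the last times at which sites $1$ and $n$ are reached from the bottom. Then no point of the upper part is reached from the bottom. A path from $\{1\}\times[0,a]$ to the upper part would meet a path from the bottom that visits site $1$ between times $a$ and $a+1$, which is a contradiction. The same holds at site $n$. Hence some pinned cut has probability at least $Z_J(W)/W^2$. Its time reverse has the same probability and the opposite value of $b-a$.

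Now place $N$ such intervals $J_j$ side by side, each with its most probable pinned cut. Shift the cuts in time so that adjacent pins agree. Reverse them where necessary to keep all pins within $[-W,W]$. On each connecting bond, forbid arrows during the unit of time following the pin. All these events are independent.

Together they prevent any crossing of $[-2W,2W]$. Indeed, a crossing path starts below the cuts and ends above them, and it can change intervals only below or above a pin. It would have to pass from below to above inside a single interval. Thus

$$Z_{\cup J_j}(4W)\ge\prod_j\left[cZ_{J_j}(W)/W^2\right].$$

Take logarithms, average, and let $N\to\infty$. As $f\le f_{4W}$, we find

$$[S_J(W)]_{\rm dis}\ge nf(h)-C\ln W, \tag{15}$$

which proves (10) for $d=1$.

*Exponentially long times.* To reach times exponential in the volume, we splice paths, in the spirit of the couplings of Refs. [11,17]. Call a window *coalescing* if, for any two paths that cross $\Lambda$ in it, the start of the first is joined to the end of the second. If a window of length $w\ge1$ is coalescing with probability at least $1/2$, then

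$$Z_\Lambda(t)\le2t\,Z_\Lambda(C|\Lambda|w)\qquad(t\ge1). \tag{16}$$

To see this, put $w'=kw$. Suppose that every window $[jw',(j+2)w']$ is crossed and that every overlap of consecutive windows contains a coalescing subwindow. Then the crossings can be spliced into one. Hence $Z_\Lambda(t)\le t\,[Z_\Lambda(2w')+2^{-k}]$. For $k=\lceil C|\Lambda|\rceil$, the second term is smaller than the first, and (16) follows.

We next show that one can take $\ln w=o(|\Lambda|)$.

For $d\ge2$, let $\Lambda$ have side $n$. Suppose coalescence fails for a start $x$ and an end $y$. Then the event $\mathcal D$ for these two points occurs, with a near miss at every integer time. Apply (11) with $Q_i=\Lambda$ and sum over the four positions involved. The failure probability is at most $|\Lambda|^4e^{Cn\ln n}w^{-1/2}$. Thus $w=e^{Cn\ln n}$ suffices in every sample.

For $d=1$, a window is coalescing if it contains a *round trip*, a path from the left end of $\Lambda$ to the right end and back. Its outward leg meets the first crossing path, and its return leg meets the second.

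Assume $u\ge h_0+v$ on $\Lambda$ with $f(h_0)>0$. By (9), the process at $h_0$ survives. Let $q_x^+$ be the probability that the cluster of $x$ is unbounded to the right. Reflection symmetry of the disorder distribution gives $[q_0^+]_{\rm dis}>0$. The event $q_0^+>0$ is translation invariant because $q_x^+\ge cq_{x\pm1}^+$. By ergodicity it holds almost surely.

For $D\ge m$, let $e^{-g_x}$ be the probability that $x$ infects $x+m$ within time $D$ using only sites in $[x-D,x+m]$. Then $g_x\le Cm$ and $\lim_{D\to\infty}g_x\le-\ln q_x^+$. By dominated convergence, we can choose $m$ and then $D$ so that $[g_0]_{\rm dis}\le\epsilon m$.

Chain such steps using the strong Markov property, and pass the ends of $\Lambda$ at constant cost. By the ergodic theorem, a round trip within time $CD|\Lambda|$ has probability at least $e^{-5\epsilon|\Lambda|}$, for a fraction of samples tending to one. We repeat the attempt $e^{5\epsilon|\Lambda|}$ times and let $\epsilon\to0$ slowly. This gives a sample-independent $w$ with $\ln w=o(|\Lambda|)$.

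Finally, let $\tau_Q$ be the mean lifetime of the full cube. Restarting from the full state gives $Z_Q(t)\le t/\tau_Q$. Together with (10) and (16), this shows that $\ln\tau_Q/|Q|\to f(h)$ in probability for every $h$.

### C. Rare region probability

All disorder events in Secs. III D–F involve finitely many sites. Consider shifts $\chi=G*\alpha$ of the field, with $\alpha$ finitely supported, and put $\|\chi\|^2=\alpha\cdot G\alpha$. The Cauchy–Schwarz inequality reads

$$(\beta\cdot\chi)^2\le\|\chi\|^2\,\beta\cdot G\beta. \tag{17}$$

Let $\mathcal T$ be any set of fields with ${\rm Prob}(\mathcal T)\ge1/2$. Shifting the Gaussian measure and applying Jensen's inequality gives

$${\rm Prob}(\mathcal T+\chi)\ge\tfrac12\exp\left(-\tfrac12\|\chi\|^2-2\|\chi\|\right). \tag{18}$$

In the other direction, the Gaussian isoperimetric inequality [18] implies

$${\rm Prob}\big(v\notin\mathcal T+\{\chi:\|\chi\|\le z\}\big)\le e^{-z^2/2}. \tag{19}$$

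Thus all but very rare samples consist of a typical sample plus a shift of bounded norm. We never have to count rare region shapes.

Such a shift can be large only on a limited volume. Tile the lattice with cubes of side $\ell$, and suppose that $N$ of them contain a site with $\chi_x>\eta$. Let $\beta$ be the indicator of one such site per cube. By (2), $\beta\cdot G\beta\le CN(1+\ell^{-\gamma}N^{1-\gamma/d})$. Inserting this into (17) yields

$$N\ell^d\le C\left(\zeta\ell^d+\zeta^{d/\gamma}\right),\qquad\zeta=\|\chi\|^2/\eta^2. \tag{20}$$

We also need three properties of the continuum problem (7). First, dilating a profile by a factor $b$ multiplies $E$ by $b^\gamma$ and $\int f$ by $b^d$. Hence every profile obeys

$$\int f(h+\varphi)\le\left[\frac{E(\varphi)}{2A(h)}\right]^{d/\gamma}. \tag{21}$$

Second, let $\delta=h_*-h$. By (9), only points with $\varphi\ge\delta$ contribute to the constraint. If $\varphi$ is admissible at $h+\eta$, then $\varphi\,\delta/(\delta-\eta)$ is admissible at $h$. Therefore

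$$(1-\eta/\delta)^2A(h)\le A(h+\eta)\le A(h)\qquad(0<\eta<\delta). \tag{22}$$

Third, the Sobolev inequality [19]

$$\int|\varphi|^{2d/\gamma}\le CE(\varphi)^{d/\gamma} \tag{23}$$

gives $A(h)>0$, because $f$ is bounded and vanishes below $h_*$. Moreover, $A(h)$ is finite as soon as $f$ is positive somewhere, which we prove in Sec. III F.

### D. Griffiths phase: lower bound

Set $L=(\ln t)^{1/d}$, and take an admissible profile with $E(\varphi)/2$ close to $A(h)$. In $d=1$, replace it by the symmetric decreasing rearrangement of $|\varphi|$. This does not increase (5), a Sobolev energy of order $(1-\gamma)/2<1$ [19]. After a slight dilation, $\int f(h+\varphi)>1$.

The set where $f(h+\varphi)>0$ is bounded, and $\varphi\ge\delta$ on it. Let $U_j$ be the cubes of a fine grid that meet this set, and put $h_j=h+\max_{U_j}\varphi$. Then $f(h_j)>0$ for all $j$, and $\sum_j|U_j|f(h_j)>1$. In $d=1$, the $U_j$ form an interval. Given $\epsilon>0$, a sufficiently fine grid ensures

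$$h+(1+\epsilon)\varphi\ge h_j+\epsilon\delta/2\quad\text{on }U_j.$$

Functions $K*\sigma$ with smooth, compactly supported $\sigma$ are dense in the energy norm. Convolution with a mollifier $\omega$ does not increase the energy. It also turns convergence in energy into uniform convergence, since $|\omega*\varphi|^2\le I(\omega)E(\varphi)$. We can therefore choose such a $\sigma$ with $h+K*\sigma\ge h_j+\epsilon\delta/4$ on each $U_j$ and $I(\sigma)\le(1+\epsilon)^2E(\varphi)+\epsilon$.

Put $\alpha_x=L^{\gamma-d}\sigma(x/L)$ and $\chi=G*\alpha$. By (2), $\chi_x=(K*\sigma)(x/L)+o(1)$ uniformly for $|x|\le CL$, and $\|\chi\|^2=L^\gamma[I(\sigma)+o(1)]$. For large $L$, the environment $h+v+\chi$ thus dominates $h_j+v$ on each lattice cube $LU_j$.

Let $\Lambda$ be a cube of side $O(L)$ containing all the $LU_j$. In $d=1$, let it be their union. Take $W=C|\Lambda|w$ as in (16), so that $\ln W=o(L^d)$. By (8) and (10), there are a constant $\epsilon'>0$ and a set $\mathcal T$ of fields, with probability tending to one, such that $S_\Lambda(W)\ge(1+\epsilon')L^d$ and (16) holds throughout $\mathcal T+\chi$. For these samples, $Z_\Lambda(t)\le2t^{-\epsilon'}\le1/2$.

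If $\Lambda$ is crossed, the seed at one of its sites survives. Translation invariance gives

$$|\Lambda|P_s(t)\ge\tfrac12\,{\rm Prob}(\mathcal T+\chi).$$

We insert (18) and send the approximation errors to zero. This yields $\liminf L^{-\gamma}\ln P_s(t)\ge-A(h)$.

### E. Griffiths phase: upper bound

*Confinement in a fixed sample.* Let $\ell$ be large and $\ell\le R\le e^\ell$. Call $x\in B_R$ *bad* if $q_x(\ell)>R^{-d-1}$. Suppose that all bad sites lie in a set $Y$ of at most $N$ sites, $N\geq1$. Suppose also that, from any initial state, $Y$ is empty at time $T$ with probability at least $\Pi$. Then, for $t\ge1$,

$$P(B_R\text{ is crossed in }[0,t])\le2\exp\left[-\frac{\Pi t}{2(T+e^{C\ell^d})}\right], \tag{24}$$

$$P(\text{a seed at }0\text{ reaches distance }R\text{ by time }t)\le CR^d\,t\,e^{-cR/(N\ell)}. \tag{25}$$

For (24), note that once $Y$ is empty, no infected site is bad. The cluster of each infected site reaches distance $\ell$ with probability at most $R^{-d-1}$. The same bound holds for its survival within that distance for a time $e^{C\ell^d}$. By a union bound, the whole box then dies with probability at least $1/2$. Repeating this attempt gives (24).

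For (25), choose a cubic shell around the origin, of width $cR/N$, that has no bad sites. Start a seed in its middle layer. When its cluster first reaches distance $\ell$, it contains at most $(2\ell+1)^d$ sites, which we treat as new seeds. Each such stage advances by at most $\ell$ and contributes a factor $(2\ell+1)^dR^{-d-1}\le1/2$. The cluster therefore leaves the shell with probability at most $Ce^{-cR/(N\ell)}$. The mean number of arrows entering the middle layer before time $t$ is at most $CR^dt$. This proves (25).

*Typical samples.* Fix $a<A(h)$. By (22), we can choose $\eta>0$ with $h+3\eta<h_*$ and $a<A(h+3\eta)$. Set

$$L=(\ln t)^{1/d},\qquad R=L^{2d+1},\qquad\ell=L^{(d-\gamma)/2d},$$

so that $L^\gamma\ell^d=o(L^d)$.

Given $\epsilon>0$ and an integer $k_0$, choose $T$ and then $m\ge T$ such that cubes of side $m$ satisfy $[\bar S]_{\rm dis}/m^d\le f+\epsilon/3$ at each of the levels $h+2\eta,\dots,h+(k_0+1)\eta$. Round $\ell$ to a multiple of $m$, and tile the lattice by *cells* of side $\ell$. For a cell $Q$, let $\Gamma_Q$ be the sum of $\bar S$ over its subcubes of side $m$. In every sample, $\Gamma_Q\le C|Q|$.

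Let $\mathcal T$ be the set of fields $v$ with two properties:

(i) In the environment $h+\eta+v$, no site of $B_R$ is bad.

(ii) In the environment $h+k\eta+v$, we have $\Gamma_Q\le[f(h+(k+1)\eta)+\epsilon]\,|Q|$ for all cells $Q\subset B_{2R}$ and all $1\le k\le k_0$.

By (3) and Markov's inequality, (i) holds with probability tending to one.

For (ii), fix $Q$ and $k$. By the ergodic theorem, the bound holds with probability at least $1/2$ even at the higher level $h+(k+1)\eta$ and with $2\epsilon/3$ in place of $\epsilon$. By (20), a shift with $\|\chi\|^2\le c'\ell^\gamma$ exceeds $\eta$ only in a small fraction of the subcubes, if $c'$ is small. These contribute less than $\epsilon|Q|/3$. By (19), the bound in (ii) therefore fails with probability at most $e^{-c'\ell^\gamma/2}$. There are only polynomially many cells, so ${\rm Prob}(\mathcal T)\to1$.

We now apply (19) to $\mathcal T$. Except with probability $e^{-aL^\gamma}$, the sample has the form $u=h+v+\chi$ with $v\in\mathcal T$ and $\|\chi\|^2\le2aL^\gamma$. It remains to show that survival to time $t$ is negligible in every such sample.

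*Cost of emptying the rare regions.* Put $\chi_Q=\max_{x\in Q}\chi_x$. Call a cell *hot* if it meets $B_{R+\ell}$ and $\chi_Q>\eta$. Let $Y$ be the union of the hot cells and all cells touching them. By (i), $Y$ contains every bad site. By (20), $|Y|\le VL^d$, where $V$ depends only on $a$ and $\eta$. Also by (20), the cells with $\chi_Q>k_0\eta$ have volume at most $\epsilon L^d$ if $k_0$ is large.

We empty $Y$ by clearing all its subcubes. Property (ii) and $f(h+2\eta)=0$ give

$$-L^{-d}\ln\Pi\le\int_\Omega f(h+2\eta+\bar\chi)+C(V+1)\epsilon. \tag{26}$$

Here $\Omega$ is the union of the hot cells rescaled by $1/L$, and $\bar\chi=\chi_Q$ on the rescaled cell $Q/L$.

To compare (26) with (7), we must replace the step function $\bar\chi$ by a profile. Maximize

$$\mathcal J(\sigma)=2\int\sigma\bar\chi-I(\sigma)$$

over densities $0\le\sigma\le M$ supported in $\Omega$. A maximizer exists because $\mathcal J$ is concave and continuous on a weakly compact convex subset of $L^2(\Omega)$. Let $\varphi=K*\sigma$. Optimality forces $\sigma=M$ where $\varphi<\bar\chi$, and $\sigma=0$ where $\varphi>\bar\chi$. Hence

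$$\mathcal J(\sigma)=E(\varphi)+2M\int_\Omega(\bar\chi-\varphi)_+. \tag{27}$$

On the other hand, let $\beta$ place the mass $\int_{Q/L}\sigma$ at the site of each hot cell where $\chi$ is largest. Then $\beta\cdot\chi=\int\sigma\bar\chi$. We claim that $L^\gamma\beta\cdot G\beta\le I(\sigma)+o(1)$, uniformly in the sample. There are three kinds of pairs of cells.

- Equal or touching cells contribute at most $CM^2VL^{\gamma-d}\ell^d=o(1)$.
- Other pairs at rescaled distance below $b$ contribute at most $CM^2Vb^{d-\gamma}$.
- By (2), the remaining pairs contribute at most $[1+o(1)]I(\sigma)$, and $I(\sigma)\le CM^2V^{2-\gamma/d}$.

Letting $L\to\infty$ and then $b\to0$ proves the claim. Now (17) gives

$$\mathcal J\le2\sqrt{2a\,[I(\sigma)+o(1)]}-I(\sigma)\le2a+o(1).$$

By (27), we have $E(\varphi)\le2a+o(1)$. Moreover, $\bar\chi\le\varphi+\eta$ on $\Omega$, except on a set of volume at most $[a+o(1)]/(M\eta)$. Inserting this into (26) and using (21), we obtain

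$$-\frac{\ln\Pi}{\ln t}\le\left[\frac a{A(h+3\eta)}\right]^{d/\gamma}+\frac{Ca}{M\eta}+C(V+1)\epsilon+o(1). \tag{28}$$

For large $M$ and small $\epsilon$, the right side stays below a constant smaller than one. Since $e^{C\ell^d}=t^{o(1)}$, the probability (24) is then at most $\exp(-t^c)$. With $N=VL^d$, the probability (25) is at most $\exp(-cL^{d+1/2})$. Both are negligible compared with $e^{-aL^\gamma}$.

Thus $\limsup L^{-\gamma}\ln P_s(t)\le-a$ for every $a<A(h)$. Together with Sec. III D, this proves (6).

### F. Existence of the Griffiths phase

It remains to show that $h_*>-\infty$ and that $f(h)>0$ for large $h$. The latter also gives $h_*<\infty$ and $A<\infty$. We use a multiscale argument of the kind applied to independent disorder in Ref. [9]. As in Ref. [20], small changes of a threshold absorb the correlations.

*Sparse defects.* Call the sites with $v_x>\theta$ defects. Let $\ell_{k+1}=\ell_k^{32d}$, with $\ell_0$ large. A site $x$ is *$0$-regular* if $B_{\ell_0}(x)$ contains no defect. It is *$(k+1)$-regular* if at most $\ell_{k+1}^{1/8}$ sites of $B_{\ell_{k+1}}(x)$ fail to be $k$-regular. Whether a site is $k$-regular depends only on the defects within distance $2\ell_k$. We claim that, for large $\theta$ and all $k$,

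$${\rm Prob}(0\text{ is not }k\text{-regular})\le\exp\left(-\ell_k^{\gamma/32d}\right). \tag{29}$$

We prove this at thresholds $\theta_{k+1}=\theta_k+2^{-k}$. It then holds for all $\theta\ge\theta_0+2$. The case $k=0$ holds for large $\theta_0$.

Assume (29) at step $k$, and put $R=\ell_{k+1}$. With probability at least $1/2$, all sites of $B_R$ are $k$-regular. Add a shift with $\|\chi\|^2\le4^{-k}R^{\gamma/16d}$ and raise the threshold by $2^{-k}$. Only sites within distance $2\ell_k$ of $\{\chi>2^{-k}\}$ can lose their regularity. By (20), there are at most $CR^{3/32}\le R^{1/8}$ of them. Now (19) gives (29) at step $k+1$. By symmetry, the same holds for defects defined by $v_x<-\theta$.

*Very negative $h$.* For $h\le u_--\theta$, we have $u\le u_-$ away from the defects. We show that $k$-regular sites obey $q_x(\ell_k)\le\exp(-\ell_k^{1/8})$.

For $k=0$, this follows from the exponential decay of $q_x(r)$ in the clean subcritical process [21]. For the induction step, add (24) and (25) with

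$$\ell=\ell_k,\quad R=\ell_{k+1},\quad N=R^{1/8},\quad T=1,\quad\Pi=e^{-CN},\quad t=\exp(R^{1/4}).$$

Together with (29) and monotonicity in $r$, this gives a stretched exponential bound on $[q_0(r)]_{\rm dis}$. Hence $h_*>-\infty$.

*Large $h$, $d\ge2$.* A clean supercritical cube has $\tau_Q\ge e^{c_0|Q|-C}$ for some $c_0>0$ [10]. Equations (8) and (14), with $Z_Q(T)\le T/\tau_Q$, give

$$f(h)\ge{\rm Prob}(u\ge u_+\text{ on }Q)\left(c_0-\frac{C+\ln T}{|Q|}\right)-C(\ln T)^{-1/3}.$$

This is positive if we choose $T$, then $Q$, and then $h$ large.

*Large $h$, $d=1$.* For $h\ge u_++\theta$, we have $u\ge u_+$ away from the defects $v_x<-\theta$. We show that, if $x$ is $k$-regular, every interval $J\subset B_{\ell_k}(x)$ has two properties:

(a) $Z_J(t)\le t\exp(-c_k|J|+\sqrt{\ell_k})$ for all $t\ge1$, where $c_k\ge c_0/2$.

(b) A window of length $\exp(\sqrt{\ell_k})$ contains a round trip of $J$ with probability at least $1/2$.

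For $k=0$, (a) follows from the clean lifetime bound. Property (b) holds because the clean supercritical process, started at one end of $J$, reaches the other end within time $C|J|$ with probability at least $c$ [17].

For the induction step, write $\ell=\ell_k$ and $R=\ell_{k+1}$. Deleting the sites that are not $k$-regular splits $J$ into at most $R^{1/8}+1$ stretches. Divide each stretch $\Sigma$ longer than $\ell$ into blocks of length between $\ell/4$ and $\ell/2$. Consider $R$ consecutive windows of length $w_0=\ell e^{\sqrt\ell}$.

By (a), (b), and a union bound, the following holds with probability at least $1/2$. Every block is crossed over the whole period, and every pair of adjacent blocks has a round trip in every window. Such a round trip links the crossing paths of its two blocks in both directions. Using one pair per window, we obtain a round trip of $\Sigma$ within time $Rw_0$. Equations (8) and (16) now give

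$$Z_\Sigma(t)\le2t\prod_{\rm blocks}Z_{\rm block}(CR^2w_0)\le t\exp\left(-c_{k+1}|\Sigma|+\sqrt\ell\right),$$

where $c_{k+1}=c_k-12/\sqrt\ell$. These decrements sum to less than $c_0/2$ for large $\ell_0$. Shorter stretches have both properties by the induction hypothesis.

By time translation invariance and the Harris inequality, a seed placed at one end of a stretch reaches the other end within time $Rw_0+1$ with probability at least $c/(Rw_0)$. Each deleted site is passed with probability at least $c$. An attempted round trip of $J$ therefore takes a time at most $CR^2w_0$ and succeeds with probability at least $\exp(-CR^{1/8}\sqrt\ell)$. Repeated attempts give a round trip within time $\exp(R^{1/4})$ with probability at least $1/2$. This proves (b).

A second application of (8) and (16), now to the stretches of $J$, loses at most $CR^{1/8}R^{1/4}\le\sqrt R$ in the exponent. This proves (a).

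Finally, (a) and (29) give $f_T\ge c_0/2$ for every $T$, and hence $f>0$. The proof of the main result is complete.

## IV. Approach to the critical point

### A. Scaling of the amplitude

This section rests on two scaling hypotheses that we have not proved. We assume that $h_*=h_c$, and that $f(h)$ is bounded above and below by constant multiples of $(h-h_c)^\kappa$ just above $h_c$. With $\delta=h_c-h\to0$, Eq. (7) then implies

$$A\sim\begin{cases}\delta^{\,2-\kappa\gamma/d},&\kappa<2d/\gamma,\\[2pt] \text{const}>0,&\kappa\ge2d/\gamma.\end{cases} \tag{30}$$

In the first case, a smooth bump of height $2\delta$ and volume $C\delta^{-\kappa}$ gives the upper bound. The lower bound follows from (23) and $f(h+\varphi)\le C\delta^{\kappa-2d/\gamma}|\varphi|^{2d/\gamma}$. In the second case, $f(h+\varphi)\le C|\varphi|^{2d/\gamma}$, so (23) keeps the nonincreasing function $A(h)$ away from zero.

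The clean value $\kappa=d\nu_{0\perp}$, with $\nu_{0\perp}$ the clean correlation length exponent, reproduces the weak-disorder estimate of Ref. [6]. However, $f$ belongs to the disordered system. At an infinite-randomness critical point with tunneling exponent $\psi$, each correlation volume $\xi_\perp^d$ contributes about $\xi_\perp^\psi$ to the logarithm of the lifetime. Activated scaling therefore gives

$$\kappa=\nu_\perp(d-\psi). \tag{31}$$

### B. One dimension

The exponents $\nu_\perp=2/\gamma$ and $\psi=1-\gamma/2$ of Ref. [5] give $\kappa=1$ for every $\gamma$. If $f\simeq f_0(h-h_c)$, the variational problem can be solved to leading order in $\delta$. Values of $\varphi$ outside the linear range do not matter, by (23) and $A\to0$.

Let the set $U=\{\varphi>\delta\}$ have length $V$. The constraint requires

$$f_0^{-1}+\delta V\le\int_U\varphi\le\sqrt{E(\varphi)I(1_U)}.$$

By the Riesz rearrangement inequality [19], $I(1_U)\le2V^{2-\gamma}/[(1-\gamma)(2-\gamma)]$. These bounds are attained if $U$ is an interval and $\varphi\propto K*1_U$. The optimal length is $V=(2-\gamma)/(\gamma f_0\delta)$, and we find

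$$A\simeq\frac{(1-\gamma)(2-\gamma)^{\gamma-1}}{(\gamma f_0)^\gamma}\,\delta^{2-\gamma}. \tag{32}$$

The same optimization gives the overflow exponent of a queue fed by fractional Brownian motion [22]. This agrees with the random walk picture of Ref. [5].

### C. Higher dimensions

For $2/\nu_\perp<\gamma<d$, the correlations are irrelevant at criticality [4]. Equation (6) shows that they nevertheless control the longest times at every $h<h_*$. This conclusion needs no scaling hypothesis.

Equations (30) and (31) predict a further threshold,

$$\gamma_c=\frac{2d}{\nu_\perp(d-\psi)}. \tag{33}$$

For $\gamma<\gamma_c$, the amplitude vanishes at criticality as $\delta^{2-\gamma\nu_\perp(1-\psi/d)}$. For $\gamma\ge\gamma_c$, it tends to a positive constant.

In two dimensions, the estimates $\nu_\perp\approx1.24$ and $\psi\approx0.48$ [23] give $\gamma_c\approx2.1$, so the amplitude always vanishes. In three dimensions, $\nu_\perp\approx1.0$ and $\psi\approx0.46$ [23] give $\gamma_c\approx2.4$, so both behaviors should occur.

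We can estimate when (1) sets in by comparing it with the ordinary Griffiths power law $t^{-d/z'}$, where $z'\sim\delta^{-\nu_\perp\psi}$. For $2/\nu_\perp<\gamma<\min(\gamma_c,d)$, the two cross at

$$\ln t_\times\sim\delta^{-\nu_\perp\psi-d(\gamma\nu_\perp-2)/(d-\gamma)}. \tag{34}$$

This is much later than the end of the critical regime, $\ln t\sim\delta^{-\nu_\perp\psi}$. We thus expect uncorrelated critical behavior first, then a power-law decay, and finally the law (1).

## V. Conclusions

In summary, we have proved that long-range correlated Gaussian disorder produces the enhanced Griffiths singularity (1) in every dimension, and we have found its amplitude (7). The microscopic rates enter only through $f(h)$, the growth rate of the lifetime of typical samples. Although $f$ is not known in closed form, it can be measured without sampling rare disorder configurations. In $d\ge2$, Eqs. (8) and (14) approximate it, with explicit error bounds, by extinction probabilities of finite boxes at finite times.

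Two limitations remain. First, we have not shown that the range $h<h_*$ extends all the way to the survival threshold. Second, the folding argument uses self-duality. It does not cover infection rates that depend only on the infecting site, such as those simulated in Ref. [6].

The Gaussian part of our argument uses little more than monotonicity, confinement, and the additivity of the logarithmic lifetime. We therefore expect a formula like (7) to describe the low-energy density of states of the random transverse-field Ising model as well. Establishing the required additivity for that model is an open problem.
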